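\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ideal}{ideal}

\title{Brascamp--Lieb inequalities for zonotopal spaces\\ and Artinian algebras}
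\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which product inequalities bound the Hilbert series of a zonotopal space by the Hilbert series of its contractions. The answer is the dimension condition from the theory of Brascamp--Lieb inequalities, and the constant is always~$1$. The result holds for every finite-dimensional commutative graded algebra generated by a vector space, over every field. It therefore covers all hierarchical zonotopal power ideals, including those with shift $k\le -2$.

We obtain inequalities for the Tutte polynomial of a representable matroid along three curves, and for its multivariate reliability polynomial. They extend recent inequalities of Huh--Micha{\l}ek--Wang--Xiao for numbers of bases. The theorem also contains the discrete Brascamp--Lieb inequality for finite subsets of a vector space.
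\end{abstract}

\section{Introduction}

Let $X=(x_1,\ldots,x_N)$ be a spanning sequence in an $r$-dimensional vector space $U$ over a field $\K$. For a subsequence $A\subseteq X$, write $p_A\in\sym(U)$ for the product of its elements. The \emph{central zonotopal space} is
\[
\Pcal(X):=\spa\{p_A : X\setminus A\text{ spans }U\}.
\]
Its dimension is the number of bases of $X$, and its Hilbert function is the $h$-vector of the dual matroid.

If $X$ is unimodular, then $\Pcal(X)$ is the least space of a set of lattice points in a zonotope \cite{HR}, and contracting $X$ corresponds to projecting the zonotope. Projections of finite sets satisfy the discrete Brascamp--Lieb inequalities \cite{BCCT,CDKSY}. For general $X$ this description by lattice points is not available, and in any case it does not see the grading. We show that the inequalities nevertheless hold, and that they hold for the whole Hilbert series. For a subspace $W\subseteq U$, let $X/W$ be the image of $X$ in $U/W$.

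\begin{Theorem}\label{thm:intro}
Let $W_1,\ldots,W_m\subseteq U$ be subspaces and let $s_1,\ldots,s_m\ge0$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every subspace $L\subseteq U$,
\begin{equation}\label{eq:BLU}
\dim L\le\sum_{j=1}^m s_j\dim\bigl((L+W_j)/W_j\bigr).
\end{equation}
\item[(ii)] For every spanning sequence $X\subseteq U$ and every real $t>0$,
\[
\hilb(\Pcal(X),t)\le\prod_{j=1}^m\hilb(\Pcal(X/W_j),t)^{s_j}.
\]
\item[(iii)] There is a constant $C$ such that $\dim\Pcal(X)\le C\prod_j(\dim\Pcal(X/W_j))^{s_j}$ for every spanning sequence $X\subseteq U$.
\end{enumerate}
\end{Theorem}

Our Main Theorem (Theorem~\ref{thm:main}) proves the inequality in (ii) for finite-dimensional commutative graded algebras and their subalgebras. In particular it holds for the internal and external spaces of Holtz and Ron \cite{HR}, for the power ideals of Ardila and Postnikov \cite{AP}, and for the hierarchical ideals of Holtz, Ron and Xu \cite{HRX} and Lenz \cite{Lenz}. No formula for the Hilbert series is needed, so the shift $k$ may be any integer.

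The closest earlier results concern the \emph{coordinate case}, in which all $W_j$ are spanned by subsets of one basis. Gromov \cite{Gromov} proved linearized Loomis--Whitney inequalities for dimensions of vector spaces. Huh, Micha{\l}ek, Wang and Xiao \cite[Theorem 6.1]{HMWX} recently proved inequalities of Loomis--Whitney type for the numbers of bases of a representable matroid that contain prescribed parts of a fixed basis. In the coordinate case, passing to leading monomials reduces the problem to finite sets. For general subspaces this reduction breaks down, because a degeneration to coordinate subspaces need not preserve \eqref{eq:BLU}. There are also analytic relatives of our theorem, namely the Brascamp--Lieb inequalities for the entropy of bosonic quantum states \cite{BSW,DPT}.

Our proof is algebraic. Its outer structure is the induction on critical subspaces of Bennett, Carbery, Christ and Tao \cite{BCCT}. For sets, the inductive step cuts a set into the fibres of a projection. An algebra is usually not free over a subalgebra, so it has no such decomposition. We replace the fibres by growth rates of submodules and prove a relative inequality for these rates. Three tools are borrowed: filtrations of Harder--Narasimhan type, the argument of Petridis \cite{Petridis} (see \cite{Lecouvey} for linear analogues), and the tensor power trick. The new steps are Lemmas~\ref{lem:core} and~\ref{lem:glue}.

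Two questions are not settled here. Our proof uses a representation of the matroid, so it does not prove the conjecture \cite[Conjecture 6.2]{HMWX} that the inequalities for bases hold for all matroids. In Section~\ref{sec:order} we construct one order ideal that realizes the $h$-vectors of all coordinate contractions. We do not claim that it is pure, so it does not prove Stanley's conjecture \cite{Stanley}.

\paragraph{Organization of the article.}
Section~\ref{sec:prelim} fixes notation. The Main Theorem is stated and proved in Section~\ref{sec:main}. In Section~\ref{sec:hilb} we apply it to zonotopal spaces and Tutte polynomials, and we prove Theorem~\ref{thm:intro}. Section~\ref{sec:order} treats order ideals, and Section~\ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
The field $\K$ is arbitrary unless stated otherwise. We put $V:=U^*$ and $[n]:=\{1,\ldots,n\}$, and we use the convention $0^0=1$. The annihilator of a subspace $W$ is $W^\perp$.

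\paragraph{Matroids.}
The sequence $X/W$ has $N$ entries, some of which may be zero. If $W$ is spanned by $S\subseteq X$, then $X/W$ represents the contraction by $S$, with the elements of $S$ kept as loops. The Tutte polynomial is
\[
T_X(x,y)=\sum_{A\subseteq X}(x-1)^{r-\rk A}(y-1)^{\#A-\rk A}.
\]

\paragraph{Graded spaces.}
We fix a real number $t>0$. The \emph{size} of a finite-dimensional graded vector space $M$ is
\[
|M|:=\hilb(M,t)=\sum_i t^i\dim M_i .
\]
It is positive for $M\neq0$, additive on short exact sequences, and multiplicative on tensor products. The graded subquotients of a fixed space have only finitely many sizes. Hence all minima and maxima below are attained.

Let $0=M_0\subseteq\cdots\subseteq M_q$ be a chain of graded spaces and let $\Lambda\subseteq[q]^n$ be closed downwards. Put
\[
M(\Lambda):=\sum_{l\in\Lambda}M_{l_1}\otimes\cdots\otimes M_{l_n}.
\]
Choosing a graded complement of each $M_{i-1}$ in $M_i$ shows that
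\begin{equation}\label{eq:downset}
|M(\Lambda)|=\sum_{l\in\Lambda}\ \prod_{i=1}^n\bigl(|M_{l_i}|-|M_{l_i-1}|\bigr).
\end{equation}

\paragraph{Zonotopal spaces.}
The \emph{external space} is $\Pcal_+(X):=\spa\{p_A:A\subseteq X\}$. Over every field \cite{Berget},
\begin{equation}\label{eq:tutte}
|\Pcal(X)|=t^{N-r}T_X(1,1/t),\qquad |\Pcal_+(X)|=t^{N-r}T_X(1+t,1/t).
\end{equation}

Now let $\K$ have characteristic zero. A vector $\eta\in V$ acts on $\sym(U)$ by the derivation $D_\eta$. Let $m(\eta)$ be the number of entries of $X$ on which $\eta$ does not vanish. Let $J$ be an upper set in the lattice of flats of $X$. Put $\chi_J(\eta)=1$ if the flat $\{x\in X:\eta(x)=0\}$ lies in $J$, and $\chi_J(\eta)=0$ otherwise. For an integer $k$, the \emph{hierarchical zonotopal power ideal} \cite{Lenz} is
\[
\Ical(X,k,J):=\ideal\bigl\{D_\eta^{\,m(\eta)+k+\chi_J(\eta)}:\eta\in V\setminus\{0\}\bigr\}.
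\]
Powers with a negative exponent are read as $1$. The kernel $\ker\Ical(X,k,J)\subseteq\sym(U)$ consists of the polynomials that the ideal annihilates. The \emph{internal space} $\Pcal_-(X):=\ker\Ical(X,-1,\{X\})$ satisfies \cite{HR,AP}
\begin{equation}\label{eq:internal}
|\Pcal_-(X)|=t^{N-r}T_X(0,1/t).
\end{equation}

\section{The Brascamp--Lieb inequality for algebras}\label{sec:main}

We first state the Main Theorem and a relative version of it. We then prove four lemmas on the growth of submodules, and finally carry out the induction.

\subsection{Definitions and the Main Theorem}

\begin{Definition}\label{def:Valg}
A \emph{$V$-algebra} is a nonzero finite-dimensional commutative graded $\K$-algebra $R$, together with a graded subalgebra $R_H$ for every subspace $H\subseteq V$, such that
\[
R_{\{0\}}=\K,\qquad R_V=R,\qquad R_{H+H'}=R_HR_{H'}.
\]
\end{Definition}

The basic example is $R=\sym(V)/\Ical$ for a proper homogeneous ideal $\Ical$ of finite codimension, where $R_H$ is the subalgebra generated by $H$. Ungraded algebras are included by placing everything in degree zero. The tensor product of two $V$-algebras is a $V$-algebra, with $(R\otimes R')_H:=R_H\otimes R'_H$.

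\begin{Definition}\label{def:adm}
Let $F\subseteq V_j\subseteq V$ be subspaces and let $s_j\ge0$, for $j\in[m]$. We call $(V_j,s_j)_j$ \emph{admissible on $[F,V]$} if
\begin{equation}\label{eq:adm}
\dim(V/H)\le\sum_j s_j\dim\bigl((V_j+H)/H\bigr)\qquad\text{whenever }F\subseteq H\subseteq V.
\end{equation}
\end{Definition}

For $F=\{0\}$ and $V_j=W_j^\perp$, the substitution $H=L^\perp$ turns \eqref{eq:adm} into \eqref{eq:BLU}.

\begin{Theorem}[Main Theorem]\label{thm:main}
Let $(V_j,s_j)_j$ be admissible on $[\{0\},V]$. For every $V$-algebra $R$ and every $t>0$,
\[
\hilb(R,t)\le\prod_{j=1}^m\hilb(R_{V_j},t)^{s_j}.
\]
\end{Theorem}

The induction needs a statement about modules. In this section, modules are graded and finite-dimensional. An \emph{$H$-submodule} of an $R$-module is a graded subspace that is stable under $R_H$. For $H\subseteq G$ and a nonzero $H$-submodule $M$, define
\[
\lambda(G/H;M):=\min_{0\ne A\subseteq M}\frac{|R_GA|}{|A|},
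\qquad
\sigma(G/H;M):=\max_{A\subsetneq M}\frac{|R_GM|-|R_GA|}{|M|-|A|},
\]
where $A$ ranges over $H$-submodules. The number $\lambda$ is an analogue of the magnification ratio of additive combinatorics. It does not decrease when $M$ is replaced by a nonzero $H$-submodule.

\begin{Proposition}\label{prop:rel}
Let $(V_j,s_j)_j$ be admissible on $[F,V]$. For every $V$-algebra $R$ and every nonzero $F$-submodule $M$ of an $R$-module,
\begin{equation}\label{eq:rel}
\lambda(V/F;M)\le\prod_j\left(\frac{|R_{V_j}M|}{|M|}\right)^{s_j}.
\end{equation}
\end{Proposition}

The Main Theorem is the case $F=\{0\}$ and $M=\K\subseteq R$, since then $\lambda(V/F;M)=|R|$.

\subsection{Basic results}

\begin{Lemma}\label{lem:HN}
Let $H\subseteq G$ and let $M$ be a nonzero $H$-submodule. There are $H$-submodules $0=A_0\subsetneq\cdots\subsetneq A_q=M$ and numbers $1\le f_1\le\cdots\le f_q$ such that
\[
|R_GA_l|-|R_GA|\le f_l\bigl(|A_l|-|A|\bigr)
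\]
for every $H$-submodule $A$ with $A_{l-1}\subseteq A\subseteq A_l$. Equality holds for $A=A_{l-1}$.
\end{Lemma}

\begin{proof}
Given $A_{l-1}\neq M$, minimize $(|R_GA|-|R_GA_{l-1}|)/(|A|-|A_{l-1}|)$ over the $H$-submodules $A$ with $A_{l-1}\subsetneq A\subseteq M$. Let $A_l$ be a minimizer and let $f_l$ be the minimum. Then $|R_GA|-|R_GA_{l-1}|\ge f_l(|A|-|A_{l-1}|)$, with equality for $A=A_l$. Subtracting gives the stated inequality.

We have $f_1\ge1$ because $A_1\subseteq R_GA_1$. If $f_{l+1}<f_l$, then $A_{l+1}$ would have given a smaller ratio than $A_l$ in step $l$.
\end{proof}

The next proof adapts the argument of Petridis \cite{Petridis}.

\begin{Lemma}\label{lem:petridis}
Let $G,Y\subseteq V$ and put $H:=G\cap Y$. Let $A'\subseteq A''$ be $H$-submodules. Suppose that
\[
|R_GA''|-|R_GA|\le f\bigl(|A''|-|A|\bigr)
\]
for every $H$-submodule $A$ between $A'$ and $A''$. Then
\[
|R_{G+Y}A''|-|R_{G+Y}A'|\le f\bigl(|R_YA''|-|R_YA'|\bigr).
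\]
\end{Lemma}

\begin{proof}
Let $z_1,\ldots,z_q$ be a homogeneous basis of $R_Y$. The $H$-submodules
\[
C_i:=R_YA'+z_1A''+\cdots+z_iA''
\]
form a chain from $R_YA'$ to $R_YA''$. Fix $i\ge1$ and put $A:=\{a\in A'':z_ia\in C_{i-1}\}$. This is an $H$-submodule that contains $A'$. Since $R$ is commutative, multiplication by $z_i$ induces an isomorphism $A''/A\to C_i/C_{i-1}$ and a surjection $R_GA''/R_GA\to R_GC_i/R_GC_{i-1}$. Both maps raise degrees by $d:=\deg z_i$. Hence
\[
|R_GC_i|-|R_GC_{i-1}|\le t^df\bigl(|A''|-|A|\bigr)=f\bigl(|C_i|-|C_{i-1}|\bigr).
\]
Now sum over $i$.
\end{proof}

\begin{Lemma}\label{lem:tensor}
Let $M$ and $M'$ be nonzero $H$-submodules of modules over the $V$-algebras $R$ and $R'$. For $H\subseteq G$,
\begin{align*}
\lambda(G/H;M\otimes M')&\ge\lambda(G/H;M)\,\lambda(G/H;M'),\\
\sigma(G/H;M\otimes M')&\le\sigma(G/H;M)\,\sigma(G/H;M').
\end{align*}
\end{Lemma}

\begin{proof}
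Let $E$ be a graded vector space with a homogeneous basis $e_1,\ldots,e_q$. Let $A\subseteq M\otimes E$ be graded and stable under $R_H\otimes1$. Define $H$-submodules
\[
A_i:=\bigl\{a\in M: a\otimes e_i\in A+M\otimes\spa(e_1,\ldots,e_{i-1})\bigr\}.
\]
Then $|A|=\sum_it^{\deg e_i}|A_i|$. The corresponding spaces for $\widetilde A:=(R_G\otimes1)A$ contain $R_GA_i$, so $|\widetilde A|\ge\sum_it^{\deg e_i}|R_GA_i|$. It follows that
\begin{align*}
|\widetilde A|&\ge\lambda(G/H;M)\,|A|,\\
|R_GM\otimes E|-|\widetilde A|&\le\sigma(G/H;M)\bigl(|M\otimes E|-|A|\bigr).
\end{align*}
Apply this to an $H$-submodule $A\subseteq M\otimes M'$, with $E=M'$. The space $\widetilde A\subseteq R_GM\otimes M'$ is stable under $1\otimes R'_H$. Apply the same two inequalities to $\widetilde A$ in the second tensor factor, with $E=R_GM$, and combine the results.
\end{proof}

\begin{Lemma}\label{lem:quot}
Let $M$ be an $H$-submodule and $L$ an $R$-submodule of the same module, with $M\not\subseteq L$. Let $\kappa>0$, and suppose that
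\[
|L'|-|L|\ge\kappa\bigl(|L'\cap M|-|L\cap M|\bigr)
\]
for every $R$-submodule $L'\supseteq L$. Then the image $\overline M$ of $M$ modulo $L$ satisfies $\lambda(V/H;\overline M)\ge\kappa$.
\end{Lemma}

\begin{proof}
Given an $H$-submodule $\overline A\subseteq\overline M$, let $L'$ be the preimage of $R\overline A$. Then $|L'|-|L|=|R\overline A|$ and $|L'\cap M|-|L\cap M|\ge|\overline A|$.
\end{proof}

\subsection{Proof of the Main Theorem}

In the next two lemmas, $Y$ is a subspace with $F\subseteq Y\subseteq V$, and $Y_j:=V_j\cap Y$. We make the following assumption.
\begin{quote}
$(*)$\quad Inequality \eqref{eq:rel} holds, for all algebras and modules, both for $(V_j+Y,s_j)_j$ on $[Y,V]$ and for $(Y_j,s_j)_j$ on $[F,Y]$.
\end{quote}
Our goal is \eqref{eq:rel} for $(V_j,s_j)_j$ on $[F,V]$. The first lemma combines the two halves of $(*)$, with a loss when $M$ grows unevenly. The second lemma removes this loss.

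\begin{Lemma}\label{lem:core}
Assume $(*)$. Let $M$ be a nonzero $F$-submodule, and put $B:=R_YM$ and $P_j:=R_{V_j}M$. Then
\[
\lambda(V/Y;B)\,\frac{|B|}{|M|}\le\prod_j\left(\sigma(Y/F;M)\,\frac{|P_j|}{|B|}\right)^{s_j}.
\]
\end{Lemma}

\begin{proof}
Write $\sigma:=\sigma(Y/F;M)$ and $B_j:=R_{Y_j}M$. Apply Lemma~\ref{lem:HN} to $Y_j\subseteq V_j$ and $B_j$. This gives a chain $(A_{j,l})_l$ and nondecreasing numbers $f_{j,l}\ge1$. Since $R_{V_j}B_j=P_j$, we have
\begin{equation}\label{eq:total}
\sum_lf_{j,l}\bigl(|A_{j,l}|-|A_{j,l-1}|\bigr)=|P_j|.
\end{equation}
Put $C_{j,l}:=R_YA_{j,l}$ and $E_{j,l}:=R_{V_j+Y}A_{j,l}$. By Lemma~\ref{lem:petridis},
\begin{equation}\label{eq:layer}
|E_{j,l}|-|E_{j,l-1}|\le f_{j,l}\bigl(|C_{j,l}|-|C_{j,l-1}|\bigr).
\end{equation}
For each $j$, the chain $(C_{j,l})_l$ runs from $0$ to $B$. So $\pi_j(l):=(|C_{j,l}|-|C_{j,l-1}|)/|B|$ is a probability distribution. Define $\tau_j$ by
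\[
\log\tau_j:=\sum_l\pi_j(l)\log f_{j,l}.
\]
The lemma is the product of the following two inequalities:
\[
\text{(a)}\quad\lambda(V/Y;B)\le\prod_j\tau_j^{s_j},
\qquad\qquad
\text{(b)}\quad\frac{|B|}{|M|}\le\prod_j\left(\frac{\sigma|P_j|}{\tau_j|B|}\right)^{s_j}.
\]

Fix $\delta>0$ and work over $R^{\otimes n}$. The sets
\[
\Lambda_j^{\pm}:=\Bigl\{(l_1,\ldots,l_n):\ \prod_if_{j,l_i}\le(e^{\pm\delta}\tau_j)^n\Bigr\}
\]
are closed downwards. By \eqref{eq:downset} and the weak law of large numbers, as $n\to\infty$,
\begin{equation}\label{eq:LLN}
|C_j(\Lambda_j^+)|=(1-o(1))\,|B|^n,\qquad |C_j(\Lambda_j^-)|=o(1)\,|B|^n .
\end{equation}

\emph{Proof of (a).}
The space $B':=\bigcap_jC_j(\Lambda_j^+)$ is a $Y$-submodule of $B^{\otimes n}$. By \eqref{eq:LLN}, $|B'|\ge|B|^n/2$ for large $n$. By Lemma~\ref{lem:tensor}, $\lambda(V/Y;B')\ge\lambda(V/Y;B)^n$. By \eqref{eq:downset} and \eqref{eq:layer},
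\[
|R_{V_j+Y}^{\otimes n}B'|\le|E_j(\Lambda_j^+)|\le(e^\delta\tau_j)^n|B|^n.
\]
The first half of $(*)$, applied to $B'$, now gives
\[
\lambda(V/Y;B)^n\le\prod_j\bigl(2(e^\delta\tau_j)^n\bigr)^{s_j}.
\]
Take $n$th roots, let $n\to\infty$, and then let $\delta\to0$.

\emph{Proof of (b).}
Regard $B^{\otimes n}$ as a module over the $Y$-algebra $R_Y^{\otimes n}$. Its submodule $L_0:=\sum_jC_j(\Lambda_j^-)$ has size at most $|B|^n/2$ for large $n$, by \eqref{eq:LLN}. Put $\kappa:=|B|^n/(4|M|^n)$. Among the submodules $L\supseteq L_0$, choose one that minimizes $|L|-\kappa|L\cap M^{\otimes n}|$. Comparison with $L_0$ gives
\[
|L|\le|L_0|+\kappa|M|^n\le\tfrac34|B|^n.
\]
Since $M^{\otimes n}$ generates $B^{\otimes n}$, its image $\overline M$ modulo $L$ is nonzero. We need three estimates for $\overline M$.

First, Lemma~\ref{lem:quot} gives $\lambda(Y/F;\overline M)\ge\kappa$.

Second, put $A:=L\cap M^{\otimes n}$. By Lemma~\ref{lem:tensor},
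\[
\tfrac14|B|^n\le|B|^n-|L|\le|B|^n-|R_Y^{\otimes n}A|\le\sigma^n\bigl(|M|^n-|A|\bigr)=\sigma^n|\overline M|.
\]

Third, $A_j(\Lambda_j^-)\subseteq L$, so $R_{Y_j}^{\otimes n}\overline M$ is a quotient of $B_j^{\otimes n}/A_j(\Lambda_j^-)$. By \eqref{eq:downset}, the definition of $\Lambda_j^-$, and \eqref{eq:total},
\[
|R_{Y_j}^{\otimes n}\overline M|\le\sum_{l\notin\Lambda_j^-}\prod_i\bigl(|A_{j,l_i}|-|A_{j,l_i-1}|\bigr)\le\left(\frac{e^\delta|P_j|}{\tau_j}\right)^n .
\]

The second half of $(*)$, applied to $\overline M$, now gives
\[
\frac{|B|^n}{4|M|^n}\le\prod_j\left(4\left(\frac{e^\delta\sigma|P_j|}{\tau_j|B|}\right)^n\right)^{s_j}.
\]
Take $n$th roots, let $n\to\infty$, and then let $\delta\to0$.
\end{proof}

\begin{Lemma}\label{lem:glue}
Assume $(*)$. Then \eqref{eq:rel} holds for $(V_j,s_j)_j$ on $[F,V]$.
\end{Lemma}

\begin{proof}
Let $M$ be a nonzero $F$-submodule. Put
\[
\lambda:=\lambda(V/F;M),\qquad P_j:=R_{V_j}M,\qquad \rho:=\frac{|M|}{|R_YM|}\le1,\qquad S:=\sum_js_j,
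\]
and fix $0<\eps\le1/2$. The proof has four steps.

\emph{(i) An extremal choice.}
Consider pairs $(M',\theta)$ of the following kind. The space $M'$ is a nonzero $F$-submodule of the image of $M$ in some quotient of the ambient $R$-module, and
\[
0<\theta\le\min\{\lambda,\ \lambda(V/F;M')\}.
\]
Choose such a pair $(M_1,\theta)$ that maximizes $\theta|M'|/|R_YM'|^\eps$. Put $B_1:=R_YM_1$.

The numbers $u:=\theta/\lambda$ and $v:=|M_1|/|M|$ are at most $1$. Comparison with the pair $(M,\lambda)$, together with $|B_1|\ge|M_1|$, gives $uv\ge(v\rho)^\eps$. Thus $uv^{1-\eps}\ge\rho^\eps$, and therefore
\begin{equation}\label{eq:loss}
\theta\ge\rho^{2\eps}\lambda,\qquad|M_1|\ge\rho^{2\eps}|M|.
\end{equation}

\emph{(ii) Passing to a quotient.}
Put $\kappa:=\theta|M_1|/(4|B_1|)$. In the module that contains $M_1$, choose an $R$-submodule $L$ that minimizes
\[
|L|-\kappa\,|L\cap B_1|-\tfrac\theta2\,|L\cap M_1|.
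\]
Since $\lambda(V/F;M_1)\ge\theta$, we have $|L|\ge\theta|L\cap M_1|$. Comparison with the zero submodule gives $|L|\le\frac\theta4|M_1|+\frac\theta2|L\cap M_1|$. Hence $|L\cap M_1|\le|M_1|/2$.

Let $M_2$ and $B_2=R_YM_2$ be the images of $M_1$ and $B_1$ modulo $L$. Then $|M_2|\ge|M_1|/2$. By the minimality of $L$, Lemma~\ref{lem:quot} applies to both $M_1$ and $B_1$. It gives
\[
\lambda(V/F;M_2)\ge\theta/2,\qquad\lambda(V/Y;B_2)\ge\kappa .
\]

\emph{(iii) Passing to a submodule.}
Put $\omega:=4|B_1|/|M_1|$. Let $M_3$ minimize $|R_YA|-\omega|A|$ over the $F$-submodules $A\subseteq M_2$, and put $B_3:=R_YM_3$. Comparison with $A=M_2$ gives
\[
|M_3|\ge|M_2|-|B_2|/\omega\ge|M_1|/4.
\]
Comparison with the submodules of $M_3$ gives $\sigma(Y/F;M_3)\le\omega$. The lower bounds from step (ii) pass to $M_3$ and $B_3$.

In particular, $(M_3,\theta/2)$ is one of the pairs in step (i). By maximality,
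\[
\frac{\theta|M_1|}{8|B_3|^\eps}\le\frac{\theta|M_1|}{|B_1|^\eps}.
\]
So $|B_3|\ge c|B_1|$, where $c:=8^{-1/\eps}$.

\emph{(iv) Conclusion.}
Apply Lemma~\ref{lem:core} to $M_3$. Its left side is at least $\kappa c|B_1|/|M_1|=c\theta/4$. The $j$th bracket on its right side is at most $\omega|P_j|/(c|B_1|)=4|P_j|/(c|M_1|)$. Together with \eqref{eq:loss}, this gives
\[
\lambda\le\left(\frac{4}{c\,\rho^{2\eps}}\right)^{1+S}\prod_j\left(\frac{|P_j|}{|M|}\right)^{s_j}.
\]
This inequality holds for every algebra and module, and $c$ depends only on $\eps$. Apply it to $M^{\otimes n}$ and use Lemma~\ref{lem:tensor}. Taking $n$th roots and letting $n\to\infty$ removes the factor $4/c$. Finally let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rel} and of the Main Theorem]
We use induction on $\dim(V/F)$. Every ratio on the right side of \eqref{eq:rel} is at least $1$. If $F=V$, then the left side is $1$ and we are done.

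Let $F\neq V$ and fix the subspaces $V_j$. The conditions \eqref{eq:adm} amount to finitely many linear inequalities in $s$, because their coefficients are bounded integers. So the admissible vectors $s$ form a polyhedron in $\R_{\ge0}^m$. Each point of it is, coordinate by coordinate, at least a convex combination of vertices. The logarithm of the right side of \eqref{eq:rel} is linear and nondecreasing in $s$. Hence we may assume that $s$ is a vertex.

\emph{Case 1: equality holds in \eqref{eq:adm} for some $H=Y$ with $F\subsetneq Y\subsetneq V$.}
The family $(V_j+Y,s_j)_j$ is admissible on $[Y,V]$, since its conditions are among the conditions \eqref{eq:adm}. For $F\subseteq H\subseteq Y$ we have
\[
\dim\frac{V_j+H}{H}-\dim\frac{V_j+Y}{Y}=\dim Y_j-\dim(V_j\cap H)=\dim\frac{Y_j+H}{H}.
\]
Subtracting the equality for $Y$ from the inequality for $H$ therefore shows that $(Y_j,s_j)_j$ is admissible on $[F,Y]$. By induction, $(*)$ holds. Lemma~\ref{lem:glue} gives \eqref{eq:rel}.

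\emph{Case 2: there is no such $Y$.}
The condition for $H=V$ reads $0\le0$. So the only constraints that can define the vertex $s$ are the one for $H=F$ and the constraints $s_j\ge0$. It follows that at most one $s_j$ is nonzero, and exactly one is, because $F\ne V$. For this $j$, taking $H=V_j$ in \eqref{eq:adm} gives $V_j=V$. Taking $H=F$ gives $s_j\ge1$. Now \eqref{eq:rel} follows from $\lambda(V/F;M)\le|RM|/|M|$.
\end{proof}

\section{Hilbert series of zonotopal spaces}\label{sec:hilb}

We first restate the Main Theorem for spaces of polynomials. Then we specialize it to zonotopal spaces and read off inequalities for matroids.

\subsection{Translation invariant spaces}

Let $\Delta:\sym(U)\to\sym(U)\otimes\sym(U)$ be the algebra homomorphism with $\Delta(u)=u\otimes1+1\otimes u$ for $u\in U$. A subspace $P\subseteq\sym(U)$ is \emph{translation invariant} if $\Delta(P)\subseteq P\otimes P$. In characteristic zero, Taylor's formula and the symmetry of $\Delta$ show that this is equivalent to being closed under differentiation. We write $\pi_W:\sym(U)\to\sym(U/W)$ for the projection.

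\begin{Theorem}\label{thm:poly}
Assume \eqref{eq:BLU}. Let $P\subseteq\sym(U)$ be finite-dimensional, graded and translation invariant. Then for all $t>0$,
\[
\hilb(P,t)\le\prod_j\hilb(\pi_{W_j}P,t)^{s_j}.
\]
\end{Theorem}

\begin{proof}
We may assume that $P\ne0$. The transpose of $\Delta$ makes $R:=P^*$ a commutative algebra. We grade it by placing $P_i^*$ in degree $i$. For $H\subseteq V$, the surjection $P\to\pi_{H^\perp}P$ is compatible with $\Delta$. Hence $R_H:=(\pi_{H^\perp}P)^*$ is a graded subalgebra of $R$. Clearly $R_{\{0\}}=\K$ and $R_V=R$.

The annihilator of $R_HR_{H'}$ in $P$ is the kernel of $(\pi_{H^\perp}\otimes\pi_{H'^\perp})\circ\Delta$ on $P$. This homomorphism is induced by the linear map $U\to U/H^\perp\oplus U/H'^\perp$. That map is the projection onto $U/(H+H')^\perp$ followed by an injection. So the kernel equals that of $\pi_{(H+H')^\perp}$, which means that $R_HR_{H'}=R_{H+H'}$.

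Thus $R$ is a $V$-algebra. Apply the Main Theorem with $V_j=W_j^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
We have $\Delta(p_A)=\sum_{A'\subseteq A}p_{A'}\otimes p_{A\setminus A'}$. Hence $\Pcal(X)$ is translation invariant. A spanning subsequence of $X$ has a spanning image in $U/W$, so $\pi_W\Pcal(X)\subseteq\Pcal(X/W)$. Theorem~\ref{thm:poly} now shows that (i) implies (ii). Taking $t=1$ shows that (ii) implies (iii).

Assume (iii) and fix $L\subseteq U$. Let $X$ consist of $a$ copies of a basis of $L$ and one basis of a complement of $L$. Then $X$ has $a^{\dim L}$ bases. A basis of $X/W_j$ uses at most $d_j:=\dim((L+W_j)/W_j)$ of the repeated vectors. So $X/W_j$ has $O(a^{d_j})$ bases. Letting $a\to\infty$ gives \eqref{eq:BLU}.
\end{proof}

Every flat of $X/W$, viewed as a set of indices, is a flat of $X$. For an upper set $J$ of flats of $X$, let $J/W$ consist of the flats of $X/W$ that lie in $J$. This is again an upper set.

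\begin{Corollary}\label{cor:hier}
Assume \eqref{eq:BLU} and let $\K$ have characteristic zero. For every integer $k$, every upper set $J$ and every $t>0$,
\[
\hilb(\ker\Ical(X,k,J),t)\le\prod_j\hilb\bigl(\ker\Ical(X/W_j,k,J/W_j),t\bigr)^{s_j}.
\]
\end{Corollary}

\begin{proof}
The space $\ker\Ical(X,k,J)$ is finite-dimensional, graded and closed under differentiation. Let $\eta\in W^\perp=(U/W)^*$ be nonzero. Then $D_\eta$ commutes with $\pi_W$, and it has the same exponent in $\Ical(X,k,J)$ and in $\Ical(X/W,k,J/W)$. So $\pi_W$ maps the first kernel into the second. Apply Theorem~\ref{thm:poly}.
\end{proof}

\subsection{Inequalities for matroids}

Put $r_j:=\dim(U/W_j)$.

\begin{Corollary}\label{cor:tutte}
Assume \eqref{eq:BLU} and let $t>0$. For $x=1$ and for $x=1+t$,
\[
t^{N-r}\,T_X(x,1/t)\le\prod_j\Bigl(t^{N-r_j}\,T_{X/W_j}(x,1/t)\Bigr)^{s_j}.
\]
In characteristic zero, this also holds for $x=0$.
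\end{Corollary}

\begin{proof}
For $x=1$, use Theorem~\ref{thm:intro} and \eqref{eq:tutte}. The space $\Pcal_+(X)$ is translation invariant and $\pi_W\Pcal_+(X)=\Pcal_+(X/W)$. So Theorem~\ref{thm:poly} and \eqref{eq:tutte} give the case $x=1+t$. For $x=0$, use Corollary~\ref{cor:hier} and \eqref{eq:internal}.
\end{proof}

For $q\in[0,1]^N$, delete each entry $x_i$ of $X$ independently with probability $q_i$. Let $\operatorname{Rel}_X(q)$ be the probability that the remaining entries span $U$. For a graph this is the all-terminal reliability. Let $b_X(w):=\sum_B\prod_{x_i\in B}w_i$, where $B$ ranges over the bases of $X$.

\begin{Corollary}\label{cor:rel}
Assume \eqref{eq:BLU} and $\sum_js_jr_j=r$. For all $q\in[0,1]^N$ and all $w\in\R_{\ge0}^N$,
\[
\operatorname{Rel}_X(q)\le\prod_j\operatorname{Rel}_{X/W_j}(q)^{s_j},
\qquad
b_X(w)\le\prod_jb_{X/W_j}(w)^{s_j}.
\]
\end{Corollary}

\begin{proof}
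For a vector $a$ of positive integers, let $X(a)$ contain $a_i$ copies of $x_i$. By \eqref{eq:tutte},
\begin{equation}\label{eq:subset}
|\Pcal(X)|=\sum_{A\subseteq X\text{ spanning}}t^{N-\#A}(1-t)^{\#A-r}.
\end{equation}
So for $0<t<1$ we have $(1-t)^r|\Pcal(X(a))|=\operatorname{Rel}_X(t^{a_1},\ldots,t^{a_N})$. Apply Theorem~\ref{thm:intro} to $X(a)$. The powers of $1-t$ cancel because $\sum_js_jr_j=r$. The points $(t^{a_1},\ldots,t^{a_N})$ are dense in $[0,1]^N$, so the first inequality follows by continuity.

At $t=1$, Theorem~\ref{thm:intro} gives the second inequality for $w=a$. Both sides are continuous and homogeneous of degree $r$, so it holds for all $w\ge0$.
\end{proof}

\begin{Remark}[The coordinate case]\label{rem:coord}
Let $I\subseteq X$ be a basis and let $W_j=\spa S_j$ with $S_j\subseteq I$. Suppose that $\sum_{j:\,x\notin S_j}s_j\ge1$ for every $x\in I$. Then \eqref{eq:BLU} holds. Indeed, a subspace $L$ projects isomorphically onto the coordinates in some set $T\subseteq I$, and its image modulo $W_j$ has dimension at least $\#(T\setminus S_j)$.

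For instance, let $S_1,\ldots,S_m$ be a partition of $I$ with $m\ge2$. Then
\[
\operatorname{Rel}_X(q)^{m-1}\le\prod_j\operatorname{Rel}_{X/W_j}(q).
\]
The corresponding inequalities for numbers of bases are of the kind proved in \cite[Section 6]{HMWX}.
\end{Remark}

\section{Order ideals}\label{sec:order}

In the coordinate case, all the Hilbert series in Theorem~\ref{thm:intro} come from a single set of monomials. In this section $\K$ has characteristic zero and $I\subseteq X$ is a basis. We identify $\sym(U)$ with the polynomial ring in the variables $I$. For $T\subseteq I$, let $X_T:=X/\spa(I\setminus T)$. An \emph{order ideal} is a set of monomials that is closed under taking divisors.

\begin{Theorem}\label{thm:order}
There is an order ideal $\Ocal$ in the variables $I$ such that, for every $T\subseteq I$, the members of $\Ocal$ that involve only variables in $T$ have the degree generating function $\hilb(\Pcal(X_T),t)$.
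\end{Theorem}

\begin{proof}
Let $Z_T$ be the image of $X\setminus I$ in $U/\spa(I\setminus T)$. By definition, $\Pcal(Z_T)=0$ if $Z_T$ does not span this quotient. Fix a term order, and let $\Ocal_T$ be the set of leading monomials of $\Pcal(Z_T)$. It has the same Hilbert series as $\Pcal(Z_T)$. It is an order ideal because $\Pcal(Z_T)$ is closed under differentiation.

Let $x\in T$. Setting $x=0$ maps $\Pcal(Z_T)$ into $\Pcal(Z_{T\setminus x})$. It preserves any leading monomial that does not involve $x$. So every member of $\Ocal_T$ that does not involve $x$ lies in $\Ocal_{T\setminus x}$. It follows that
\[
\Ocal:=\bigcup_{T\subseteq I}p_T\cdot\Ocal_T
\]
is an order ideal. The set $p_T\cdot\Ocal_T$ consists of its members with support exactly $T$.

Formula \eqref{eq:subset} also holds for sequences that do not span, since both sides are then zero. It gives $|\Pcal(X)|=t\,|\Pcal(X\setminus x)|+|\Pcal(X/\spa x)|$ for every nonzero entry $x$, and it shows that zero entries may be ignored. Apply this to $X_T$ and to each element of $T$ in turn. We obtain
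\[
|\Pcal(X_T)|=\sum_{T'\subseteq T}t^{\#T'}\,|\Pcal(Z_{T'})|,
\]
which is the claim.
\end{proof}

\begin{Remark}
The Hilbert function of $\Pcal(X_T)$ is the $h$-vector of the restriction of the dual matroid to $(X\setminus I)\cup T$. The decomposition of an $h$-vector by supports is due to Klee and Samper. Their refinement \cite[Conjecture 3.10]{KS} of Stanley's conjecture asks in particular for a \emph{pure} order ideal with the property in Theorem~\ref{thm:order}. The theorem gives this property without purity.
\end{Remark}

\section{Examples}\label{sec:examples}

\begin{Example}[The complete graph $K_4$]
Let $X$ represent $K_4$, let $W_1,W_2,W_3$ be spanned by the three edges of a spanning tree, and let $s_j=1/2$. Contracting an edge leaves a triangle with two doubled edges. Theorem~\ref{thm:intro} says that
\[
(1+3t+6t^2+6t^3)^2\le(1+2t+3t^2+2t^3)^3\qquad\text{for }t>0.
\]
The two sides begin with $1+6t+21t^2+48t^3$ and $1+6t+21t^2+50t^3$. So the graded inequality is tight to second order at $t=0$, although its value at $t=1$ is only $256\le512$.
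\end{Example}

\begin{Example}[Subspaces without a common basis]
Let $\K$ have characteristic zero and let $U$ be the space of polynomials in $z$ of degree at most $4$. Choose distinct $a_1,\ldots,a_5\in\K$, and let $W_j$ consist of the multiples of $(z-a_j)^2$. By Hermite interpolation, the planes $W_j^\perp$ meet pairwise in zero. This is impossible for three coordinate planes in dimension five. So the $W_j$ are not coordinate subspaces for any basis.

We check \eqref{eq:BLU} for $s_j=1/2$. Let $\dim L=l$, and let $d_j\le2$ be the dimension of the image of $L$ modulo $W_j$. We need $\sum_jd_j\ge2l$. For $l=1$ this holds because a nonzero element of $U$ has at most two double roots. Let $l\ge2$. The Wronskian of $L$ is nonzero and has degree at most $l(5-l)$. It vanishes at $a_j$ to order at least $(l-d_j)(2-d_j)\ge(l-1)(2-d_j)$. Hence
\[
\sum_j(2-d_j)\le\frac{l(5-l)}{l-1}\le2(5-l),
\]
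as required. Therefore $\operatorname{Rel}_X(q)^2\le\prod_{j=1}^5\operatorname{Rel}_{X/W_j}(q)$ for every spanning sequence $X\subseteq U$.
\end{Example}

\begin{Example}[Commuting matrices and finite sets]
Let $V$ be mapped linearly to a space of commuting matrices, and let $R_H$ be the unital algebra generated by the image of $H$. Place everything in degree zero. For admissible $(V_j,s_j)_j$, the Main Theorem gives
\[
\dim R_V\le\prod_j(\dim R_{V_j})^{s_j}.
\]
Now let $Z\subseteq U$ be a nonempty finite set, and let $V$ act on the functions on $Z$ by multiplication. Then $\dim R_{W^\perp}$ is the number of points in the image of $Z$ in $U/W$. So the case of diagonal matrices is the discrete Brascamp--Lieb inequality for sets.
\end{Example}

\begin{Example}[Failure of submodularity]
The induction on critical subspaces would be immediate if $H\mapsto\log\dim R_H$ were submodular. It is not. Let $R$ be the monomial quotient of $\K[x,y,z]$ with basis $1,x,y,z,xy$. Then
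\[
\dim R\cdot\dim R_{\spa(z)}=10>9=\dim R_{\spa(x,z)}\cdot\dim R_{\spa(y,z)}.
\]
This is why the proof passes to tensor powers and subquotients.
\end{Example}

\end{document}
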